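\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=27mm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Z}{\mathbb Z}
\newcommand{\x}[1]{\underline{\mathbf{#1}}}

\title{A triplex but no transversal:\\ a short proof that works for every odd plex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cavenagh and Wanless proved that for every even $n>4$ some Latin square of
order $n$ has a $3$-plex but no transversal. Their proof uses four families
of constructions and ten examples found by computer. We give one short
construction for all even $n\ge10$, and check $n=6$ and $n=8$ by hand. The same
construction proves their conjecture that, for each odd $k$ and all large even
$n$, some Latin square of order $n$ has a $k$-plex but no smaller odd plex.
We also give short proofs of their two other main results, raising their lower
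bound on the number of species of transversal-free Latin squares of even order to
$2^{n^2/6-O(n\log n)}$.
\end{abstract}

\section{Introduction}

A \emph{$k$-plex} in a Latin square is a set of entries containing exactly $k$
from each row, $k$ from each column and $k$ with each symbol. A $1$-plex is a
\emph{transversal} and a $3$-plex is a \emph{triplex}. For even $n$, the
addition table $B_n$ of $\Z_n$ has no $k$-plex with $k$ odd~\cite{W02}.
Egan and Wanless~\cite{EW08} constructed Latin squares of even order whose
smallest odd plex has $k=n/4+O(1)$. The following theorem was conjectured by
Wanless~\cite{W02} and proved by Cavenagh and Wanless~\cite{CW17}.

\begin{theorem}\label{t:triplex}
For every even $n>4$ there is a Latin square of order $n$ with a triplex but no
transversal.
\end{theorem}

The proof in \cite{CW17}, the only one I know of, treats
$n\equiv0\pmod4$ and $n\equiv2,6,10\pmod{12}$ separately. In each case it lists
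a set of entries of $B_n$ that is nearly a triplex, lists Latin trades that
repair it, and determines how these sets intersect. Ten orders between $10$
and $62$ are settled by computer, and order $6$ is quoted from~\cite{W02}.

We replace all of this, apart from orders $6$ and $8$, by a single argument.
It needs no computer and no division into congruence classes, and it works for
any odd $k$ in place of $3$.

\begin{theorem}\label{t:main}
Let $k\ge3$ be odd and let $n\ge2(k-2)(2k-1)$ be even. There is a Latin square
of order $n$, agreeing with $B_n$ outside three rows, that has a $k$-plex but no
$\ell$-plex for any odd $\ell<k$.
\end{theorem}

For $k=3$ the hypothesis is $n\ge10$. For general $k$, Theorem~\ref{t:main}
proves Conjecture~2 of \cite{CW17}, which asks for such squares for all
sufficiently large even $n$ and which, to my knowledge, was open.

As in \cite{CW17,EW08}, we modify $B_n$ and exclude small odd plexes with the
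Delta lemma. What is new is the construction of the plex and the square. We
take $k$ translates of one near transversal and fill the $k$ gaps by a cyclic
shift. We then prescribe one new row, and obtain the other two by colouring
even cycles alternately. A pairing of edges shows that the choice of
colouring does not matter.

Sections~\ref{s:setup}--\ref{s:small} prove Theorems~\ref{t:triplex}
and~\ref{t:main} from scratch. Section~\ref{s:other}, which is not needed for
them, treats the two other results announced in the abstract of~\cite{CW17}.

\section{Notation}\label{s:setup}

Throughout, $n=2h$, and rows, columns and symbols are indexed by $\Z_n$. Regard
the occurrence of symbol $s$ in column $c$ as the edge $(c,s)$ of the complete
bipartite graph between columns and symbols. A Latin square is then a partition
of this graph into $n$ labelled perfect matchings, its rows. A $k$-plex is a
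$k$-regular spanning subgraph with $k$ edges in each row.

The \emph{difference} of $(c,s)$ is $s-c$. Row $r$ of $B_n$ is the set $D_r$ of
all edges of difference $r$. For an edge $e=(c,s)$ in row $r$ of any Latin
square, put $\Delta(e)=s-c-r$. The following is the standard Delta lemma; see
\cite{EW08,W11}.

\begin{lemma}\label{l:delta}
If $P$ is an $\ell$-plex and $\ell$ is odd, then
$\sum_{e\in P}\Delta(e)\equiv h\pmod n$.
\end{lemma}

\begin{proof}
Columns and symbols cancel, leaving
$-\ell\sum_{r=0}^{n-1}r=-\ell(n-1)h$, an odd multiple of $h$.
\end{proof}

\section{Proof of Theorem~\ref{t:main}}\label{s:main}

We have $h\ge(k-2)(2k-1)\ge2k-1$. A reader interested only in
Theorem~\ref{t:triplex} may take $k=3$, $\ell=1$ and $h\ge5$. Let
\[
G=D_h\cup D_1\cup D_{1-k}.
\]
Any partition of $G$ into three perfect matchings, together with the other
$n-3$ rows of $B_n$, gives a Latin square. We show that none of these squares
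has an $\ell$-plex with $\ell<k$ odd, and that one of them has a $k$-plex.

\subsection*{Step 1: there is no smaller odd plex}

Suppose that such a square has an $\ell$-plex with $\ell\le k-2$ odd. The plex
has $3\ell$ edges in $G$, say $\ell+p$ in $D_h$, $\ell+q$ in $D_{1-k}$ and
$\ell-p-q$ in $D_1$. Thus
\begin{equation}\label{e:pq}
p\ge-\ell,\qquad q\ge-\ell,\qquad p+q\le\ell.
\end{equation}
Its $\Delta$-sum is $ph+q(1-k)-(p+q)$, so Lemma~\ref{l:delta} gives
\begin{equation}\label{e:cong}
p+kq\equiv(p-1)h\pmod{2h}.
\end{equation}
By \eqref{e:pq},
\[
-h<-(k+1)\ell\le p+kq=k(p+q)-(k-1)p\le(2k-1)\ell\le h.
\]
Hence $p+kq$, being a multiple of $h$, is $0$ or $h$. The value $h$ would force
$p=-\ell$, which is odd, contradicting \eqref{e:cong}. So $p=-kq$. Now
\eqref{e:cong} shows that $p$ is odd, so $q\ne0$. If $q>0$ then
$p\le-k<-\ell$, and if $q<0$ then $p+q\ge k-1>\ell$. Both contradict
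\eqref{e:pq}.

\subsection*{Step 2: choosing the plex}

Reverse each of the intervals $[1,h-1]$ and $[h,n-1]$. This gives the matching
\[
T=\{(c,\,h-c):0<c<h\}\ \cup\ \{(h+c,\,n-1-c):0\le c<h\},
\]
which covers every vertex except column $0$ and symbol $0$. Its differences,
$h-2c$ and $h-1-2c$, run once through the integers $r$ with $|r|<h$. So $T$ is
a near transversal of $B_n$ that misses row $h$, and for $|r|<h$,
\begin{equation}\label{e:col}
\text{the edge of $T$ in $D_r$ has column congruent to }
\lfloor(h-r)/2\rfloor\text{ modulo }h.
\end{equation}

For a $k$-element set $S\subseteq\Z_n$, let
\[
T+S=\{(c+j,\,s+j):(c,s)\in T,\ j\in S\}.
\]
Translation preserves differences, so the $k$ translates of $T$ are disjoint.
Thus $T+S$ has no edges in $D_h$ and has $k$ edges in every other $D_r$. The
columns and symbols in $S$ have degree $k-1$ in $T+S$, and all other vertices
have degree $k$.

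Take $S=\{0,1,\dots,k-1\}$, and match the deficient columns to the deficient
symbols cyclically:
\[
M=\{(0,1),\,(1,2),\,\dots,\,(k-2,k-1),\,(k-1,0)\}\subseteq D_1\cup D_{1-k}.
\]
Our plex will be $(T+S)\cup M$. Call the $2k$ edges of $T+S$ that lie in $G$
\emph{marked}. It suffices to partition $G$ into three perfect matchings so that
\begin{quote}
$(*)$\quad the first contains $M$, and each of the other two contains $k$
marked edges.
\end{quote}
Indeed, $M$ is then disjoint from $T+S$, so their union is $k$-regular and has
$k$ edges in every row.

\subsection*{Step 3: choosing the three rows}

Reduce columns and symbols modulo $h$. This maps $G$ onto the cubic bipartite
graph $\bar G$, on two copies of $\Z_h$, whose edges have differences $0$, $1$
and $1-k$. These differences are distinct, as $h>k$. The three edges at any
vertex of $G$ map bijectively to the three edges at its image. Hence any
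partition of $\bar G$ into three perfect matchings lifts, by taking preimages,
to such a partition of $G$.

As the first perfect matching of $\bar G$, take
\[
F_0=\{(0,1),\,(1,2),\,\dots,\,(k-2,k-1),\,(k-1,0)\}\cup\{(c,c):k\le c<h\}.
\]
Its preimage contains $M$. The remaining edges of $\bar G$ form disjoint even
cycles. Colour each cycle alternately, in either way, to obtain perfect
matchings $F_1$ and $F_2$.

Put $u=\lfloor(h-1)/2\rfloor$ and $v=\lfloor(h+k-1)/2\rfloor$. By
\eqref{e:col}, the marked edges map to the $2k$ distinct edges
\[
a_c=(c,\,c+1)\quad(u\le c<u+k),\qquad
b_c=(c,\,c+1-k)\quad(v\le c<v+k).
\]

\emph{None of these is in $F_0$.} Since $h\ge2k-1$, we have
$k-1\le u\le h-k$ and $k\le v\le h-1$. So each $a_c$ has $k-1\le c\le h-1$,
whereas $F_0$ uses difference $1$ only in columns $0,\dots,k-2$. Each $b_c$ has
$k\le c\le h+k-2$, whereas $F_0$ uses difference $1-k$ only in column $k-1$
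modulo~$h$.

\emph{Exactly half of them are in $F_1$.} Note that $u\le v\le u+k$. If
$c\ge v$, pair $a_c$ with $b_c$, which has the same column. If $c<v$, pair
$a_c$ with $b_{c+k}$, which has the same symbol. This splits the $2k$ edges
into $k$ pairs. The two edges of a pair share a vertex, so one lies in $F_1$
and the other in $F_2$.

The preimages of $F_0,F_1,F_2$ therefore satisfy $(*)$.\qed

\section{Proof of Theorem~\ref{t:triplex}}\label{s:small}

Theorem~\ref{t:main} with $k=3$ covers every even $n\ge10$. Squares of orders
$6$ and $8$ are shown below, with a triplex underlined in each. The example of
order $8$ is from \cite{CW17}. The third square only illustrates
Section~\ref{s:main} for $n=10$; its altered rows are $1$, $5$ and $8$,
counting from $0$.
\[
\setlength{\arraycolsep}{3pt}
\begin{array}{|cccccc|}\hline
\x1&0&2&\x4&\x3&5\\
0&\x2&1&3&\x5&\x4\\
\x5&1&\x3&2&4&\x0\\
\x2&\x3&\x4&5&0&1\\
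3&4&5&\x0&\x1&\x2\\
4&\x5&\x0&\x1&2&3\\\hline
\end{array}
\qquad
\begin{array}{|cccccccc|}\hline
\x0&3&\x2&5&\x4&7&6&1\\
1&2&3&4&5&\x6&\x7&\x0\\
\x2&\x1&4&\x3&6&5&0&7\\
3&\x4&\x5&\x6&7&0&1&2\\
4&\x5&6&7&\x0&\x1&2&3\\
5&6&\x7&0&1&\x2&\x3&4\\
6&7&0&\x1&2&3&\x4&\x5\\
\x7&0&1&2&\x3&4&5&\x6\\\hline
\end{array}
\qquad
\begin{array}{|cccccccccc|}\hline
0&1&2&3&4&5&6&\x7&\x8&\x9\\
5&6&\x3&\x4&2&0&1&8&9&\x7\\
2&3&4&5&6&7&\x8&\x9&\x0&1\\
3&\x4&\x5&\x6&7&8&9&0&1&2\\
4&5&6&7&8&\x9&\x0&\x1&2&3\\
\x1&\x2&\x0&8&9&6&7&5&3&4\\
\x6&\x7&8&9&0&1&2&3&4&\x5\\
7&8&9&0&\x1&\x2&\x3&4&5&6\\
\x8&9&7&1&\x5&3&4&2&\x6&0\\
9&0&1&\x2&\x3&\x4&5&6&7&8\\\hline
\end{array}
\]

The square of order $8$ is $B_8$ with rows $0$ and $2$ exchanged in the odd
columns. A transversal would have $\Delta$-sum $0$ or $\pm2$, contrary to
Lemma~\ref{l:delta}.

Suppose that the square of order $6$ has a transversal. Its differences sum to
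$0$ modulo $6$. The bottom three rows are $D_2,D_3,D_4$ and contribute $3$. The
top three rows contain only the differences $0$ and $\pm1$, so the three edges
chosen there all have the same difference $\varepsilon\in\{1,-1\}$. In each top
row, the edges of difference $\varepsilon$ occupy a pair of columns
$\{c,c+3\}$. Hence the set $C$ of columns used in the top rows contains one
column from each such pair, and the symbols used there form $C+\varepsilon$.
The edge $(c,\,c+3+\varepsilon)$ chosen in $D_{3+\varepsilon}$ has $c\notin C$.
So $c+3\in C$, and the symbol $c+3+\varepsilon$ is used twice, a
contradiction.\qed

\section{The two other results of Cavenagh and Wanless}\label{s:other}

When $2k$ divides $n$, Cavenagh and Wanless do not need $n$ to be quadratic in
$k$. Their result follows from Step~2 by taking $S$ to be a subgroup.

\begin{theorem}[\cite{CW17}]
For odd $k$ and $m\ge2$, some Latin square of order $n=2km$ has a $k$-plex but
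no $\ell$-plex for any odd $\ell<k$.
\end{theorem}

\begin{proof}
Let $S$ consist of the $k$ multiples of $2m$ in $\Z_n$, and let
$t=h-m=(k-1)m\in S$. Exchange rows $h$ and $t$ of $B_n$ in the columns divisible
by $m$. In these columns each of the two rows contains exactly the multiples of
$m$, so the result is a Latin square.

The description of $T$ and $T+S$ in Step~2 holds for every even $n$. By
\eqref{e:col}, the edges of $T+S$ in $D_t$ have columns congruent to
$\lfloor m/2\rfloor\not\equiv0$ modulo $m$. So no edge of $T+S$ has moved. The
$k$ edges $(j,j+t)$ with $j\in S$ now lie in row $h$, and they complete $T+S$
to a $k$-plex.

The only nonzero values of $\Delta$ are $m$ in row $t$ and $-m$ in row $h$. For
odd $\ell<k$, the $\Delta$-sum of an $\ell$-plex would therefore have absolute
value at most $\ell m<h$, contrary to Lemma~\ref{l:delta}.
\end{proof}

Two Latin squares belong to the same \emph{species} if one is obtained from the
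other by permuting rows, columns and symbols and the roles of these three.
Cavenagh and Wanless showed that for even $n$ there are at least
$n^{n^{3/2}(1/2-o(1))}$ species of transversal-free Latin squares. They
rearrange one block of $\lfloor\sqrt n\rfloor$ consecutive rows of $B_n$, and
count the rearrangements by a bound that rests on the van der Waerden permanent
inequality. Using many blocks of three rows is more elementary and gives more
squares. (Many small blocks of altered rows are also used, for a different
purpose, in~\cite{GW26}.) The gain is for powers of $2$, since for other even
orders the step-type squares discussed in \cite{CW17} already provide
$2^{\Omega(n^2)}$ examples.

\begin{theorem}
For even $n\ge8$ there are at least $2^{n\lfloor(n-2)/6\rfloor}$
transversal-free Latin squares of order $n$. They lie in at least
$2^{n^2/6-O(n\log n)}$ species.
\end{theorem}

\begin{proof}
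The cycle on $\Z_n$ with edges $\{c,c+1\}$ has $2^n+2$ proper edge colourings
with the colours $-1,0,1$, by the chromatic polynomial of a cycle. Given one,
let $\tau_a$ be the permutation of $\Z_n$ that exchanges the ends of each edge
of colour $a$ and fixes all other points. For every $c$, the three values
$\tau_a(c)$ are $c-1,c,c+1$ in some order.

Let $g=\lfloor(n-2)/6\rfloor$. For each $i=1,\dots,g$ independently, choose a
colouring and, for $a=-1,0,1$, replace row $3i+a$ of $B_n$ by
$\{(c,\,3i+\tau_a(c)):c\in\Z_n\}$. This produces $(2^n+2)^g$ distinct Latin
squares. If a transversal uses column $c_a$ in row $3i+a$, then block $i$
contributes $\sum_a(\tau_a(c_a)-c_a)$ to its $\Delta$-sum, and each of these
three terms is $0$ or $\pm1$ modulo $n$. So the whole $\Delta$-sum is congruent
to an integer of absolute value at most $3g<h$, contrary to
Lemma~\ref{l:delta}. Finally, a species contains at most
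$6(n!)^3=2^{O(n\log n)}$ squares.
\end{proof}

\end{document}
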